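\documentclass[floatfix,prl,aps,a4paper,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}[1]{{\cal{#1}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Sharp efficiency limit for Maxwell demons with imperfect gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how efficient an autonomous Maxwell demon can be when it shifts the barriers of a system only by a
finite amount. For bipartite Markov networks of any size, at any speed and at any distance from equilibrium, the
second law of each subsystem is shown to hold with an extra factor $\tanh^2(\kappa/4)$, where $e^\kappa$ is the
on/off ratio of its gates. The efficiency of an isothermal or purely kinetic demon is therefore at most the product
of two such factors, and two coupled two-state devices come arbitrarily close to this value. The on/off ratio also
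forces a minimal dissipation to remain hidden from an observer of the system. This shows that the divergent cost
found by Strasberg {\it et al.} in their quantum dot demon is due to its gates and cannot be removed by a better
detector.
\end{abstract}

\maketitle

Maxwell's demon sorts molecules with a trapdoor, and since its invention this door has usually been taken to be
perfect~\cite{Leff}. Attention has gone to the measurement and the memory, with the outcome that feedback can lower
the entropy of a system and its reservoirs by at most the information acquired~\cite{SagawaUeda}. A real door,
however, is a barrier of finite height, and it leaks when it is closed.

Demons are now built in the laboratory~\cite{Toyabe,Koski,Chida} and are described by stochastic
thermodynamics~\cite{Seifert}, in which a feedback acting on barriers appears as a modification of local detailed
balance~\cite{EspositoSchaller}. Strasberg, Schaller, Brandes and Esposito obtained such a modification in a single
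electron transistor (SET) monitored by a second quantum dot, and found that the dissipation diverges when the
detector becomes ideal~\cite{Strasberg}. The entropy balance of bipartite devices has been resolved into one second
law for each subsystem~\cite{Allahverdyan,HorowitzEsposito,Hartich}, a description that now covers demons without
energy exchange~\cite{Freitas}, molecular machines~\cite{LeightonReview} and quantum systems~\cite{Quantum}. Tighter
limits on efficiency are known in terms of measured currents and their
fluctuations~\cite{Tanogami,Honma,LeightonPRL}, of stoichiometry~\cite{Bilancioni} and of restrictions on driving
protocols~\cite{Kolchinsky}. The effect of leaky gates has been examined in particular
models~\cite{SanchezButtiker,Freitas,Amano}.

These results leave open what the best demon can achieve with given gates. One might hope, for instance, to make up
for a leak with a larger memory, a faster detector or a stronger drive. In this letter we show that none of these
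helps, and we find the exact limit.

We consider a system with states $x$ and a demon with states $y$, which interact through an energy $U(x,y)$. Both
sets of states are finite but otherwise arbitrary, and $x$ and $y$ never jump together. A transition $\nu$ of the
system connects two states $x_\nu$ and $x_\nu'$ through one reservoir. Its forward and backward rates
$w^\pm_\nu(y)>0$ obey local detailed balance ($k_B\equiv1$),
\begin{equation}\label{LDB}
 \ln\frac{w^+_\nu(y)}{w^-_\nu(y)} = A_\nu-\beta\,[U(x_\nu',y)-U(x_\nu,y)] ,
\end{equation}
where $A_\nu$ is the entropy that the jump would release in the absence of the demon. The transitions of the demon
obey the same relation with the roles of $x$ and $y$ exchanged and with an inverse temperature $\beta_D$. For $U=0$
the demon is called strict~\cite{Freitas}. In that case $\beta$ and $\beta_D$ drop out and every reservoir may have
its own temperature.

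In the device of Ref.~\cite{Strasberg}, $x$ and $y$ are the occupations of the SET and of the detector dot, and
$U(x,y)$ equals the Coulomb energy $U_0$ if both are filled and zero otherwise. The transition $\nu\in\{L,R\}$ fills
the SET level $\epsilon_s$ from a lead with chemical potential $\mu_\nu$, so that
$A_\nu=-\beta(\epsilon_s-\mu_\nu)$. Its rate is $\gamma_\nu=\Gamma_\nu f_\nu$ for an empty detector and
$\gamma^U_\nu=\Gamma^U_\nu f^U_\nu$ for a filled one, with Fermi functions evaluated at $\epsilon_s$ and
$\epsilon_s+U_0$.

We assume a connected network with stationary distribution $p(x,y)>0$. The net currents are $j_\nu=j_\nu^+-j_\nu^-$,
with $j^+_\nu(y)=w^+_\nu(y)p(x_\nu,y)$ and $j^-_\nu(y)=w^-_\nu(y)p(x'_\nu,y)$. They define
\begin{align}
 \Sigma_S &= \sum_{\nu,y} j_\nu(y) A_\nu ,\\
 I_E &= \sum_{\nu,y} j_\nu(y)\,[U(x_\nu',y)-U(x_\nu,y)] ,\\
 \dot{\C I} &= -\sum_{\nu,y} j_\nu(y)\ln\frac{p(x_\nu',y)}{p(x_\nu,y)} .
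\end{align}
Here $I_E$ is the energy current passed to the demon and $\dot{\C I}$ is the rate at which the system consumes
mutual information. For the SET, $\Sigma_S=\beta(\mu_L-\mu_R)I_S$ with $I_S$ the particle current, so that
$-\Sigma_S$ is $\beta$ times the power generated against the bias. Defining $\Sigma_D$ like $\Sigma_S$, but with the
transitions of the demon, the total entropy production is
\begin{equation}
 \dot S_i=\Sigma_S+\Sigma_D+(\beta_D-\beta)I_E .
\end{equation}
We also introduce the free energy received by the system and the free energy supplied by the demon, each in units of
its own temperature,
\begin{equation}
 F_S=\dot{\C I}-\beta I_E ,\qquad F_D=\dot{\C I}-\beta_D I_E .
\end{equation}
The jumps of the system contribute $\Sigma_S+F_S$ to $\dot S_i$, and those of the demon $\Sigma_D-F_D$. Both
contributions are nonnegative, which gives the known second laws~\cite{HorowitzEsposito,Hartich,LeightonReview}
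\begin{equation}\label{Known}
 -\Sigma_S\le F_S ,\qquad F_D\le\Sigma_D .
\end{equation}
For a working demon, $\Sigma_S<0$, they say that the efficiency $\eta=-\Sigma_S/(\dot S_i-\Sigma_S)$ is at most one.

{\it Gated demon}: To quantify the gates we remove from each rate the Boltzmann factor of its initial state,
\begin{equation}
 g_\nu(y)=w^+_\nu(y)\,e^{-\beta U(x_\nu,y)} .
\end{equation}
For Arrhenius rates $g_\nu(y)\propto e^{-\beta U^\ddagger_\nu(y)}$, where $U^\ddagger_\nu$ is the interaction energy
at the top of the barrier. A factor $c(y)>0$ common to all transitions only changes the pace of the system and may be
divided out. We define the \emph{contrast} $\kappa_S$ as the smallest number for which some choice of $c$ gives
\begin{equation}\label{Contrast}
 h_\nu(y)\equiv\frac{g_\nu(y)}{c(y)},\qquad \frac{h_\nu(y)}{h_\nu(y')}\le e^{\kappa_S}
\end{equation}
for all $\nu,y,y'$. In particular, $e^{\kappa_S}$ never exceeds the largest on/off ratio of the $g_\nu$. The contrast
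$\kappa_D$ with which the system acts on the demon is defined in the same way. Our main result is that
Eq.~(\ref{Known}) can be replaced by
\begin{equation}\label{Main}
 -\Sigma_S\le\lambda_S F_S ,\qquad F_D\le\lambda_D\Sigma_D ,
\end{equation}
where, for each subsystem,
\begin{equation}
 \lambda=r^2,\qquad r=\tanh\frac\kappa4=\frac{e^{\kappa/2}-1}{e^{\kappa/2}+1} .
\end{equation}

To prove it, we set $q(x,y)=c(y)p(x,y)e^{\beta U(x,y)}$ and $Z(x)=\sum_y q(x,y)$. We fix a transition $x\to x'$ and
drop the index $\nu$. The functions $P(y)=q(x,y)/Z(x)$ and $Q(y)=q(x',y)/Z(x')$ are probability distributions. With
\begin{equation}
 a=A+\ln\frac{Z(x)}{Z(x')},\qquad d(y)=\ln\frac{Q(y)}{P(y)} ,
\end{equation}
Eq.~(\ref{LDB}) gives
\begin{equation}\label{Flux}
 j^+=Z(x)\,hP ,\qquad j^-=Z(x)\,e^{-a}hQ .
\end{equation}
Hence $j$ is a positive constant times $hP(e^a-e^d)$. We claim that every transition separately obeys
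\begin{equation}\label{Edge}
 \sum_y j\,(a-\lambda d)\ge0 ,\qquad \sum_y j\,(\lambda a-d)\ge0 .
\end{equation}

Rescaling $h$ by a constant does not affect the claim. Since $e^\kappa=(1+r)^2/(1-r)^2$, we may thus assume
$(1-r)^2\le1/h\le(1+r)^2$, that is, $|1/h-1-\lambda|\le2r$. Expanding the products then shows that
\begin{equation}\label{Quad}
 \begin{split}
  (a-d)(a-\lambda d)+ad/h&\ge(|a|-r|d|)^2\ge0 ,\\
  (a-d)(\lambda a-d)+ad/h&\ge(r|a|-|d|)^2\ge0 .
 \end{split}
\end{equation}
To go beyond linear response we need one more inequality, valid for all real $a$ and $d$,
\begin{equation}\label{Log}
 ad\,L\le(e^a-1)(e^d-1),\qquad L\equiv\frac{e^a-e^d}{a-d}>0 ,
\end{equation}
with $L=e^a$ for $a=d$. In terms of $\phi(z)=\sinh(z/2)/(z/2)$ it reads $ad\,[\phi(a)\phi(d)-\phi(a-d)]\ge0$. For
$ad>0$ this holds because $|a-d|\le\max(|a|,|d|)$, while $\phi\ge1$ is even and grows with $|z|$. For $ad<0$ we use
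$(\ln\phi)''=z^{-2}-[2\sinh(z/2)]^{-2}>0$ and $\ln\phi(0)=0$, which imply
$\phi(|a|+|d|)\ge\phi(|a|)\phi(|d|)$. This proves Eq.~(\ref{Log}). Multiplying the first line of Eq.~(\ref{Quad}) by
$hPL$ now yields
\begin{equation}
 hP(e^a-e^d)(a-\lambda d)\ge-(e^a-1)(Q-P) .
\end{equation}
The right-hand side sums to zero over $y$, which gives the first inequality in~(\ref{Edge}). The other one follows in
the same way from the second line of Eq.~(\ref{Quad}).

It remains to sum over transitions. Only jumps of the system change $x$, so stationarity implies
$\sum_{\nu,y}j_\nu\ln[Z(x_\nu)/Z(x_\nu')]=0$. Therefore
\begin{equation}\label{Sums}
 \sum_{\nu,y}j_\nu a_\nu=\Sigma_S ,\qquad \sum_{\nu,y}j_\nu d_\nu=-F_S ,
\end{equation}
and the first inequality in~(\ref{Edge}) becomes $\Sigma_S+\lambda_SF_S\ge0$. The jumps of the demon change the
averages of $\ln p$ and $U$ at rates opposite to those of the system. For the demon the two sums in
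Eq.~(\ref{Sums}) are thus $\Sigma_D$ and $+F_D$, and the second inequality in~(\ref{Edge}) becomes
$\lambda_D\Sigma_D-F_D\ge0$. This establishes Eq.~(\ref{Main}).

Since $F_S-F_D=(\beta_D-\beta)I_E$, the two laws combine into
\begin{equation}\label{Chain}
 -\Sigma_S\le\lambda_S\left[\lambda_D\Sigma_D+(\beta_D-\beta)I_E\right] .
\end{equation}
For a strict demon, and for any demon with $\beta_D=\beta$, the last term vanishes and
\begin{equation}\label{Product}
 \eta\le\tanh^2\frac{\kappa_S}4\,\tanh^2\frac{\kappa_D}4 .
\end{equation}
The first inequality in~(\ref{Main}) does not use the form of the demon's rates. Together with
$\dot S_i\ge\Sigma_S+F_S$ it shows that every demon, even one with reservoirs at several temperatures, obeys
\begin{equation}\label{AnyDemon}
 \eta\le\tanh^2\frac{\kappa_S}4 .
\end{equation}

If $U=0$ and the contrast is evaluated with $c=1$, stationarity is not needed and the rates may depend on time. The
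first sum in Eq.~(\ref{Sums}) is then $\Sigma_S+d_tS_x$, with $S_x$ the Shannon entropy of the system. The second is
the rate at which the jumps of the system change the mutual information $\C I$. When $y$ is a fixed measurement
record and the contrast never exceeds $\kappa_S$, integrating Eq.~(\ref{Edge}) gives
\begin{equation}
 \Delta S_x+\int\Sigma_S\,dt\ge\lambda_S\,\Delta\C I\ge-\lambda_S\,\C I(0) .
\end{equation}
For feedback on barriers, the information in the Sagawa--Ueda bound~\cite{SagawaUeda} is thus reduced by the same
factor.

{\it Optimal demon}: We now show that Eqs.~(\ref{Main}), (\ref{Product}) and (\ref{AnyDemon}) cannot be improved for
any values $\kappa_S,\kappa_D>0$. We use a symmetric version of the four-state strict demon of Ref.~\cite{Freitas}.
Let $x,y=\pm1$, and let $x$ flip through two channels $\nu=\pm1$ with rates
\begin{equation}\label{Model}
 w_\nu(x\to-x|y)=\frac\Gamma2\,e^{\nu y\kappa_S/2}\,(1-\nu x\tau_S) ,
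\end{equation}
where $0<\tau_S<1$. This is a SET of contrast $\kappa_S$ with its level at the center of the bias window, and
$(1\mp\tau_S)/2$ are the Fermi functions of its leads. The demon is a second such SET, with $x\leftrightarrow y$ and
$S\to D$.

By symmetry $p=(1+mxy)/4$ with $m=\av{xy}$. We abbreviate $\ch=\cosh(\kappa/2)$ and $\sh=\sinh(\kappa/2)$. Summing
Eq.~(\ref{Model}) over $\nu$, one finds that each subsystem contributes, with its own $\kappa$ and $\tau$,
\begin{align}
 d_t\av{xy}&=-2\Gamma\,(m\,\ch-\tau\,\sh) ,\label{Drift}\\
 \Sigma&=-2\Gamma\,(m\,\sh-\tau\,\ch)\artanh\tau .
\end{align}
For any $0<m<r_D$ we choose $\tau_S=r_Sm$ and $\tau_D=m/r_D$. The identities $\ch-r\,\sh=1$, $\sh/r-\ch=1$ and
$\sh-r\,\ch=r$ show that the two contributions~(\ref{Drift}) are $\mp2\Gamma m$, so that $p$ is stationary. As
$\ln p=xy\artanh m+{\rm const}$, we obtain
\begin{equation}\label{Exact}
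 \begin{split}
  -\Sigma_S&=2\Gamma\,r_Sm\,\artanh(r_Sm) ,\\
  \dot{\C I}&=2\Gamma\,m\,\artanh m ,\\
  \Sigma_D&=2\Gamma\,(m/r_D)\artanh(m/r_D) .
 \end{split}
\end{equation}
For $m\to0$ we have $-\Sigma_S/\dot{\C I}\to\lambda_S$ and $\dot{\C I}/\Sigma_D\to\lambda_D$ simultaneously. The
right-hand side of Eq.~(\ref{Product}) is therefore the exact supremum over all systems and demons. It is approached
with one bit of memory, by a demon that has the same base rate $\Gamma$ as the system.

The bound~(\ref{AnyDemon}) is approached by the device of Ref.~\cite{Strasberg}, at any temperatures with
$\beta_D>\beta$. We take $U=-uxy$, which is the Coulomb interaction with $U_0=4u$ up to shifts of the two levels, and
multiply the rates~(\ref{Model}) by $e^{\beta U(x,y)}$. This leaves $\kappa_S$ unchanged. The demon has a single
reservoir and flips at the rate $\Gamma_De^{\beta_DU(x,y)}$, so that $\Sigma_D=0$. For $\Gamma_D\to\infty$ one has
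$p\propto e^{-\beta_DU}$ and hence $pe^{\beta U}\propto1+mxy$ with $m=\tanh[(\beta_D-\beta)u]$. With $\tau_S=r_Sm$,
the currents of the system are those found above times a common factor $N$. Equation~(\ref{Drift}) gives
$I_E=2N\Gamma mu$, and thus
\begin{equation}
 \eta=\frac{r_S\artanh(r_Sm)}{\artanh m}\to\lambda_S\quad{\rm as}\quad u\to0 .
\end{equation}

{\it Hidden demon}: An observer of the system alone measures the one-way currents $J^\pm_\nu=\sum_yj^\pm_\nu(y)$, the
net currents $J_\nu=J^+_\nu-J^-_\nu$ and the activities $K_\nu=J^+_\nu+J^-_\nu$. They define the coarse-grained
entropy production $\dot S_i^*=\sum_\nu J_\nu\ln(J^+_\nu/J^-_\nu)$. By Eq.~(\ref{Flux}),
\begin{equation}\label{Delta}
 \ln\frac{J_\nu^+}{J_\nu^-}=a_\nu+\delta_\nu ,\qquad \delta_\nu=\ln\frac{\av{h_\nu}_P}{\av{h_\nu}_Q} ,
\end{equation}
so that $\dot S_i^*=\Sigma_S+\sum_\nu J_\nu\delta_\nu$. For $U=0$ and $c=1$ the $\delta_\nu$ are the feedback
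parameters of Ref.~\cite{EspositoSchaller}. For the SET, $(\delta_L-\delta_R)I_S$ is in all cases the information
current of Ref.~\cite{Strasberg}. That work uses the inequality
$\Delta\dot S_i\equiv\dot S_i-\dot S_i^*\ge0$~\cite{Esposito12}. For $\kappa_S>0$ we strengthen it to
\begin{equation}\label{Hidden}
 \Delta\dot S_i\ge-\sum_\nu K_\nu\ln(1-\chi_\nu^2),\quad
 \chi_\nu=\frac{\sinh(\delta_\nu/2)}{\sinh(\kappa_S/2)} .
\end{equation}

To see this, we again fix a transition and introduce the distributions $\tilde P=j^+/J^+\propto hP$ and
$\tilde Q=j^-/J^-\propto hQ$ of the demon at the moment of a jump. The entropy production of the transition is
\begin{equation}\label{Split}
 \begin{split}
  \sum_yj\,(a-d)&=J\ln(J^+/J^-)+H ,\\
  H&=J^+D(\tilde P\|\tilde Q)+J^-D(\tilde Q\|\tilde P) ,
 \end{split}
\end{equation}
where $D$ is the relative entropy. Hence $\Delta\dot S_i\ge\sum_\nu H_\nu$. By Jensen's inequality both relative
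entropies are at least $-2\ln B$, with $B=\sum_y(\tilde P\tilde Q)^{1/2}$. It therefore suffices to prove
\begin{equation}\label{Overlap}
 B^2\le1-\chi^2 .
\end{equation}
After rescaling $h$ we can write $1/h=\theta e^{\kappa/2}+(1-\theta)e^{-\kappa/2}$ with $0\le\theta(y)\le1$. Let
$\av\theta_{\tilde P}=\cos^2\alpha$ and $\av\theta_{\tilde Q}=\cos^2\alpha'$ with $\alpha,\alpha'\in[0,\pi/2]$.
Splitting $B$ with the weights $\theta$ and $1-\theta$ and applying the Cauchy--Schwarz inequality to each part gives
$B\le\cos(\alpha-\alpha')$. Next, let
\begin{equation}
 M=\av{1/h}_{\tilde P}=e^{\kappa/2}\cos^2\alpha+e^{-\kappa/2}\sin^2\alpha ,
\end{equation}
and define $M'$ likewise with $\tilde Q$ and $\alpha'$. Since $M=1/\av h_P$ and $M'=1/\av h_Q$, we have
$M'/M=e^\delta$ and
\begin{equation}
 |\chi|=\frac{|M-M'|}{2\,\sh\sqrt{MM'}}=|\sin(\alpha-\alpha')|\,\frac{\sin(\alpha+\alpha')}{\sqrt{MM'}} .
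\end{equation}
The last fraction is at most one, because $\sin(\alpha+\alpha')$ is the scalar product of
$(e^{\kappa/4}\cos\alpha,e^{-\kappa/4}\sin\alpha)$ and $(e^{-\kappa/4}\sin\alpha',e^{\kappa/4}\cos\alpha')$. This
proves Eq.~(\ref{Overlap}) and with it Eq.~(\ref{Hidden}).

For the SET of Ref.~\cite{Strasberg} the cross ratio of the $g_\nu$ does not depend on $c$, so the best choice is
$c=\sqrt{g_Lg_R}$ and
\begin{equation}\label{SET}
 \kappa_S=\frac12\left|\ln\frac{\gamma_L^U\gamma_R}{\gamma_L\gamma_R^U}\right| .
\end{equation}
The fast detector of that work errs with odds $\epsilon=e^{-\beta_DU_0/2}$. For $\beta_D\to\infty$, $P$ and $Q$
concentrate on different detector states and $|\delta_\nu|=\kappa_S-O(\epsilon)$ for both leads.
Equation~(\ref{Hidden}) then requires $\Delta\dot S_i\ge K\ln(1/\epsilon)-O(1)$, with $K=\sum_\nu K_\nu$, of
\emph{any} detector that produces these $\delta_\nu$ and $K_\nu$ with these gates. The actual device has
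$I_E=U_0K/2+O(\epsilon)$~\cite{Strasberg} and thus $\Delta\dot S_i=\beta_DI_E+O(1)=K\ln(1/\epsilon)+O(1)$. Its
divergence is therefore unavoidable, and the coefficient of the logarithm in Eq.~(\ref{Hidden}) is optimal.

Better gates do remove the divergence. In the thermal model above, let $\beta u\to0$ at fixed $m$ and leave
$\tau\equiv\tau_S$ free. With $t=\tanh(\kappa_S/2)$, the observed rates are
$\frac12\Gamma\,\ch\,(1+\nu xmt)(1-\nu x\tau)$, so that $\tanh(|\delta_\nu|/2)=mt$, and
\begin{equation}
 \frac{\Delta\dot S_i}{2\Gamma\,\ch}=(m-\tau t)\artanh m-(mt-\tau)\artanh(mt) .
\end{equation}
The observed rates are unchanged if $\Gamma\,\ch$, $\tau$ and $mt$ are held fixed. The hidden dissipation is then
finite for every $\kappa_S>|\delta_\nu|$ and vanishes in the familiar tight-coupling limit
$\kappa_S\to\infty$~\cite{SanchezButtiker}.

{\it Demon at finite power}: The output in Eq.~(\ref{Exact}) vanishes as the efficiency approaches its limit. This is
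true of every demon. With $\eta_S=-\Sigma_S/F_S\ge\eta$, a working demon obeys
\begin{equation}\label{Power}
 -\Sigma_S\le\frac{8\lambda_S}{(1-\lambda_S)^4}\,K\left(\frac{\lambda_S}{\eta_S}-1\right) .
\end{equation}
Trade-offs of this type~\cite{Shiraishi,Tanogami} usually force the power to vanish at the reversible efficiency.
Here it already vanishes at $\lambda_S$.

We first need a second estimate of $H$. With $\tilde Q/\tilde P=e^{2v}$ and $\psi(v)=e^{2v}-1-2v\ge0$, we have
$H=\sum_y[J^+\tilde P\psi(v)+J^-\tilde Q\psi(-v)]$. A Taylor expansion gives
\begin{multline}
 \psi(v)\psi(-v)-16(\cosh v-1)^2\\
 =\sum_{n\ge3}[4^n(4n-10)+32]\frac{v^{2n}}{(2n)!}\ge0 .
\end{multline}
Let $G=\sqrt{J^+J^-}\le K_\nu/2$. The inequality of arithmetic and geometric means, the identity
$\sum_y(\tilde P\tilde Q)^{1/2}\cosh v=1$ and Eq.~(\ref{Overlap}) then yield
\begin{equation}\label{Hbound}
 H\ge8G(1-B)\ge G\,(4\chi^2+\chi^4) .
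\end{equation}

Let $W=-Ja$ and $F=-\sum_yjd$ be the shares of one transition in $-\Sigma_S$ and $F_S$. Equation~(\ref{Edge}) says
that $\lambda F-W\ge0$. If $W>0$, we orient the transition so that $J>0$. Then $b=\ln(J^+/J^-)$ satisfies
$0<b<\delta$, and Eqs.~(\ref{Delta}) and~(\ref{Split}) give $W=J(\delta-b)$ and $F=J\delta+H$. By convexity
$J=2G\sinh(b/2)\le2G(b/\delta)\sinh(\delta/2)$. For any $\xi>0$ we have $b(\xi\delta-b)\le\xi^2\delta^2/4$, and
therefore
\begin{equation}
 J(\xi\delta-b)\le\xi^2G\,\frac\delta2\sinh\frac\delta2\le\xi^2G\,\sh^2\chi^2 .
\end{equation}
The choice $\xi=1$ gives $W\le G\,\sh^2\chi^2$. The choice $\xi=1-\lambda$, together with $(1-\lambda)\,\sh=2r$ and
Eq.~(\ref{Hbound}), gives
\begin{equation}
 \lambda F-W=\lambda H-J[(1-\lambda)\delta-b]\ge\lambda G\chi^4 .
\end{equation}
Hence $W^2\le(G\,\sh^4/\lambda)(\lambda F-W)$. Summing over the transitions with $W>0$ by the Cauchy--Schwarz
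inequality, and using $\lambda F-W\ge0$ for the others, we find
$\Sigma_S^2\le(K\,\sh^4/2\lambda)(\lambda F_S+\Sigma_S)$, which is Eq.~(\ref{Power}).

The linear decay in Eq.~(\ref{Power}) is attained. For $m\to0$ the model~(\ref{Exact}) satisfies the same relation as
an equality, with $6\lambda_S/(1+\lambda_S)$ in place of $8\lambda_S/(1-\lambda_S)^4$. Our prefactor is thus within a
factor $4/3$ of the best one at weak contrast. We do not claim that it is optimal.

Let us discuss what these results mean in practice. The example in Fig.~3 of Ref.~\cite{Strasberg} has
$\Gamma_L/\Gamma_L^U=\Gamma_R^U/\Gamma_R=4$ and $\beta U_0=0.01$. Since $0\le\ln(f_\nu/f_\nu^U)\le\beta U_0$,
Eq.~(\ref{SET}) gives $\kappa_S\le\ln4+0.005$ and hence $\eta<0.112$. This holds at every bias and for any machinery
that acts on the SET through the detector dot. A strict demon with on/off ratios of ten on both sides has
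$\eta<0.073$, and to reach $\eta=1/2$ with equal ratios these must exceed $133$. If the device is isothermal and each
$U^\ddagger_\nu$ lies between the interaction energies of the two states it connects, both contrasts are at most
$\beta\Delta U$, where $\Delta U=\max U-\min U$. Then $\eta\le(\beta\Delta U/4)^4$, so that a demon with weak
back-action needs either separate control of the barriers or a second temperature.

The limit depends on the barriers alone and not on the interaction energies of the states. This agrees with the known
fact that well depths only rescale stationary currents~\cite{Owen}. The factor $\lambda$ has the form of the maximal
efficiency of Kedem and Caplan~\cite{KedemCaplan} with degree of coupling $\tanh(\kappa/2)$, and the
estimates~(\ref{Quad}) and~(\ref{Overlap}) are of the Kantorovich--Wielandt type~\cite{HornJohnson}. The degree of
coupling, however, is computed from the Onsager matrix of a given machine. The contrast is read off the rates, bounds
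all machines at once and, through Eq.~(\ref{Log}), remains in force far from equilibrium. Our derivation does require
classical bipartite dynamics and, if $U\neq0$, a common temperature for the reservoirs of the subsystem to which it
is applied.

{\it Conclusion}: We have found the exact efficiency limit of autonomous bipartite Maxwell demons with finite gates.
The conversion of fuel into information and that of information into work each lose at least a fixed fraction, which
depends only on the contrast of the barriers involved, and a one-bit demon approaches both limits together. The
dissipation that is discarded when a demon is treated as pure information is bounded from below by the same contrast.
It diverges, whatever the detector, when the feedback uses the full range of the gates.

\end{document}
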